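\documentclass[a4paper,11pt]{JHEP3}
\usepackage{amsmath,amssymb,cite,slashed}
\title{Symmetry enhancement on I1-branes: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine when the $ISO(1,1)$ symmetry of a localised D$p$-D$(10-p)$ intersection is enhanced in supergravity, for arbitrary brane distributions and arbitrary Ricci-flat transverse spaces. Enhancement occurs if and only if both transverse spaces are cones and each harmonic function is that of a single source at the tip, with no added constant. The enhanced group is $ISO(1,2)$ for $p=5$ and $SO(2,2)$ otherwise. For flat transverse spaces and non-constant harmonic functions we find all Killing spinors: there are sixteen under the same condition and eight otherwise. We then drop the harmonic ansatz. Apart from the five-brane throat, no supersymmetric type II background combines $ISO(1,2)$ with the rotational symmetry and charges of an I1-brane. For the D6-D4 system there is a corresponding no-go result in M-theory, which holds for any arrangement of the D6-branes.}

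\begin{document}

\section{Introduction}
Brane configurations often have more symmetry near their horizons than they have in flat space. A surprising example is the I1-brane, two stacks of D-branes which share $1+1$ dimensions and support chiral fermions there \cite{GHM}. For two stacks of five-branes, Itzhaki, Kutasov and Seiberg \cite{IKS} and Lin and Maldacena \cite{LM} found that $ISO(1,1)$ grows to $ISO(1,2)$ and that the supersymmetry doubles. Hung \cite{Hung} recovered the larger Poincar\'e group in the D5-brane description. That paper also argued, from angle deficits in one near-horizon metric, that the D6-D4 system has no enhancement, and suggested that compactifying the five-branes on a circle removes the effect.

Several related geometries are now known to contain $AdS_3$. These include the D3-D7 throat \cite{BGP,HR} and the D2-D8 throat \cite{DLPPT}. Legramandi, Lo Monaco and Macpherson \cite{LLM} have listed all $AdS_3$ solutions with $(8,0)$ supersymmetry, among them the IIA reduction of $AdS_7/\mathbb Z_k\times S^4$. Macpherson, Montero and Prins \cite{MMP} reduced supersymmetric $\mathbb R^{1,2}\times S^3$ backgrounds to differential equations, under an assumption on the norms of the Killing spinors, and the five-brane throat is among their solutions. Scaling limits of other intersections are studied in \cite{CLPV,BDTW}. These works either examine a chosen limit or impose the larger symmetry from the start.

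Here we find necessary and sufficient conditions. We first solve the Killing equations for the whole family of localised intersections, leaving the two harmonic functions and the two Ricci-flat transverse metrics arbitrary. Only the conical throats are enhanced. In each of them the intersection becomes part of a three-dimensional space of curvature $-(p-5)^2/4$ in suitable units. This proves the suggestion of \cite{Hung} about compactification. It also qualifies the conclusion drawn there for the D6-D4 system, whose throat lacks $ISO(1,2)$ but has $SO(2,2)$. For flat transverse spaces we solve the Killing spinor equations as well, and obtain the same condition.

This leaves the possibility that a different limit, or additional fluxes, could produce $ISO(1,2)$ outside the harmonic ansatz. We exclude it for the D6-D4, D7-D3 and D8-D2 systems, assuming only supersymmetry, the rotational symmetry of the branes and the presence of both charges. In M-theory we can also dispense with the rotations transverse to the D6-branes. The throats themselves are not new. The new results are the necessity statements and these no-go results.

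Section 2 reviews the backgrounds and fixes conventions. Section 3 finds their Killing vectors and Killing spinors. General backgrounds with $ISO(1,2)$ symmetry are treated in section 4, and section 5 is devoted to the D6-D4 system and its M-theory lift. Compactification and the limits of the analysis are discussed in the last section.

\section{Overview of localised I1-branes}

\subsection{The backgrounds}
Let $(Y,g_1)$ and $(Z,g_2)$ be connected Riemannian manifolds of dimensions $n$ and $m=8-n$. A stack of D$(m+1)$-branes extends along $\mathbb R^{1,1}\times Z$ and a stack of D$(n+1)$-branes along $\mathbb R^{1,1}\times Y$. The values $n=4,5,6,7$ give the D5-D5, D6-D4, D7-D3 and D8-D2 systems. We set
\begin{equation}
\kappa=\frac{m-n}{4}=\frac{4-n}{2}.
\end{equation}
The string frame fields are
\begin{align}
ds^2&=(H_1H_2)^{-\frac12}\left(\eta_{\mu\nu}dx^\mu dx^\nu+\hat g\right), &
\hat g&=H_1g_1+H_2g_2,\nonumber\\
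e^{4\Phi}&=H_1^{2-m}H_2^{2-n}, &
F&=*_1dH_1+*_2dH_2, \label{ansatz}
\end{align}
together with the duals of the RR forms $F$. Here $H_1$ is a function on $Y$ and $H_2$ a function on $Z$. For flat $g_i$ and harmonic $H_i$ these are the localised solutions of \cite{ETT}, reviewed in \cite{Smith}.

We allow any Ricci-flat $g_i$ and any smooth positive $H_i$ with $\Delta H_i\le0$. Localised sources are deleted from $Y$ and $Z$, which need not be complete. This covers separated and smeared branes, periodic arrays and smooth clouds of branes. To ensure that both stacks are present, we allow $H_i$ to be constant only if $g_i$ has no non-zero parallel vector field. This exception accommodates seven-branes at constant coupling, which appear as a conical deficit.

By a symmetry we mean a Killing vector $K=K^\mu\partial_\mu+K^I\partial_I$ preserving $\Phi$ and $F$, where $I$ labels directions in $Y\times Z$. Let $\mathfrak g_0$ be the algebra of symmetries with $\partial_\mu K^I=0$. These move the planes $\mathbb R^{1,1}\times\{\text{point}\}$ into one another. We call $ISO(1,1)$ \emph{enhanced} if there is a symmetry outside $\mathfrak g_0$.

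\subsection{Supersymmetry conditions}
Write $\Gamma(\cdot)$ for Clifford multiplication by a vector or a form. Gamma matrices with indices refer to an orthonormal frame. The type II Killing spinor equations \cite{BKORV} are
\begin{align}
\Big(\nabla_X+\tfrac14\Gamma(\iota_X\mathcal H)\mathcal P+\tfrac18e^\Phi\sum_q\Gamma(F_q)\Gamma(X)\mathcal P_q\Big)\epsilon&=0,\label{grav}\\
\Big(\Gamma(d\Phi)+\tfrac12\Gamma(\mathcal H)\mathcal P+\tfrac14e^\Phi\sum_q(-1)^q(5-q)\Gamma(F_q)\mathcal P_q\Big)\epsilon&=0,\label{dil}
\end{align}
where $\mathcal H$ is the NS three-form. From each dual pair of RR components we keep the one with no leg along time. In IIA, $\mathcal P=\Gamma_{11}$ and $\mathcal P_q=\Gamma_{11}^{q/2}$. In IIB, $\mathcal P=-\sigma_3$, $\mathcal P_1=\mathcal P_5=i\sigma_2$ and $\mathcal P_3=\mathcal P_7=\sigma_1$. A non-zero solution of (\ref{grav}) vanishes nowhere.

\section{The D$p$-D$(10-p)$ supergravity description}
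We show in this section that \emph{the background (\ref{ansatz}) is enhanced if and only if}
\begin{equation}\label{throat}
g_1=du^2+u^2d\Sigma_1^2,\quad g_2=dv^2+v^2d\Sigma_2^2,\qquad
H_1=k_1u^{2-n},\quad H_2=k_2v^{2-m}.
\end{equation}
Here $u$ and $v$ are globally defined, the $d\Sigma_i^2$ are local metrics independent of them, and the $k_i$ are positive constants. We call such a background a throat. \emph{A throat has exactly two independent symmetries modulo $\mathfrak g_0$. They extend $ISO(1,1)$ to $ISO(1,2)$ if $n=4$. If $n\neq4$ they extend it to $SO(2,2)$, and no extension to $ISO(1,2)$ exists.}

\subsection{Killing vectors}\label{KV}
Lower indices with $\eta$ and $\hat g$, and put $\sigma=\frac14K^I\partial_I\ln(H_1H_2)$. The Killing equations are
\begin{align}
\partial_\mu K_\nu+\partial_\nu K_\mu&=2\sigma\eta_{\mu\nu},\label{Ka}\\
\partial_\mu K_I+\partial_IK_\mu&=0,\label{Kb}\\
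\hat\nabla_IK_J+\hat\nabla_JK_I&=2\sigma\hat g_{IJ}.\label{Kc}
\end{align}
If $K\in\mathfrak g_0$, then $\sigma$ is independent of $x$ by its definition, and depends only on $x$ by (\ref{Ka}) and (\ref{Kb}). It is therefore constant. So $K$ is a sum of an $ISO(1,1)$ generator, a rescaling of $x$ and an internal vector field. In particular $\mathfrak g_0$ normalises the translations $\partial_\mu$.

Suppose now that $K\notin\mathfrak g_0$. Choose $\mu$ and $x$ so that the vector field $\xi^I=\partial_\mu K^I$ on $Y\times Z$ is not identically zero. By (\ref{Kb}) it is a gradient for $\hat g$. Differentiating (\ref{Kc}) and $K(\Phi)=0$ gives
\begin{equation}\label{xi}
\hat\nabla_I\xi_J=c\,\hat g_{IJ},\qquad \xi\big(\ln H_1H_2\big)=4c,\qquad \xi(\Phi)=0,
\end{equation}
with $c=\partial_\mu\sigma$. The link between such gradient fields, cones and conformal symmetry is familiar \cite{GR}. We need to find what it implies for $g_i$ and $H_i$ separately.

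Since $\hat g$ is a product, the mixed components of the first equation give $\xi=\xi_1+\xi_2$, with $\xi_1$ a vector field on $Y$ and $\xi_2$ one on $Z$. The two diagonal blocks show that $c$ is a function on $Y$ alone and also on $Z$ alone, so it is constant. By the second equation, $\xi_1(\ln H_1)$ and $\xi_2(\ln H_2)$ are then separately constant. The third fixes their ratio. Thus for some constant $t$
\begin{equation}\label{weights}
\xi_1(\ln H_1)=(2-n)t,\qquad \xi_2(\ln H_2)=-(2-m)t,\qquad c=\kappa t.
\end{equation}
Substituting in $\mathcal L_\xi\hat g=2c\hat g$ we find
\begin{equation}\label{homothety}
\mathcal L_{\xi_1}g_1=2t\,g_1,\qquad \mathcal L_{\xi_2}g_2=-2t\,g_2.
\end{equation}

Consider $Y$. In this paragraph we drop the label 1, use $g_1$ for all index operations and put $w=d\ln H$. The one-form $H\xi_a$ is closed, so (\ref{homothety}) gives
\begin{equation}\label{nablaxi}
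\nabla_a\xi_b=t\,g_{ab}-\tfrac12(w_a\xi_b-w_b\xi_a).
\end{equation}
Ricci-flatness implies $\nabla^a\nabla_b\xi_a=\nabla_b\nabla^a\xi_a=0$. Hence
\begin{equation}
0=\nabla^a(w_a\xi_b-w_b\xi_a)=(\Delta\ln H)\xi_b+w^a\nabla_a\xi_b-\xi^a\nabla_aw_b-nt\,w_b .
\end{equation}
As $w$ is closed and $\xi^aw_a$ is constant, $-\xi^a\nabla_aw_b=w^a\nabla_b\xi_a$. The two middle terms therefore add up to $2tw_b$, and
\begin{equation}\label{key}
(\Delta\ln H)\,\xi_b=(n-2)\,t\,w_b .
\end{equation}
There are three possibilities.
\begin{enumerate}
\item If $(n-2)t\neq0$, then $w$ is proportional to $\xi$, and (\ref{nablaxi}) becomes $\nabla_a\xi_b=tg_{ab}$.
\item If $H$ is constant, (\ref{nablaxi}) again becomes $\nabla_a\xi_b=tg_{ab}$.
\item If $(n-2)t=0$ and $H$ is not constant, then $\Delta\ln H=\Delta H/H-|w|^2$ is negative on an open set. By (\ref{key}), $\xi$ vanishes there. A homothetic vector field is determined by its value and first derivative at one point, so $\xi=0$ everywhere and $t=0$.
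\end{enumerate}
The same holds on $Z$ with $(n,t)$ replaced by $(m,-t)$.

If $t=0$, each $\xi_i$ either vanishes or is parallel with $H_i$ constant. By our assumption on the stacks this gives $\xi=0$. So $t\ne0$, and since the conditions (\ref{xi}) are linear, $\xi$ is unique up to scale. Take $t=1$. The third possibility is now excluded on both factors. With $u=|\xi_1|_{g_1}$, the equation $\nabla_a\xi_b=g_{ab}$ gives $\xi_a=u\,\partial_au$. Thus $|du|=1$ and $\xi_1=u\partial_u$, and (\ref{homothety}) says that $g_1$ is a cone. Since $dH_1$ is proportional to $du$, (\ref{weights}) gives $H_1=k_1u^{2-n}$. In the same way $\xi_2=-v\partial_v$, $g_2$ is a cone and $H_2=k_2v^{2-m}$. This proves that (\ref{throat}) is necessary.

\subsection{The throats}\label{throats}
Conversely, assume (\ref{throat}). Then $\xi=u\partial_u-v\partial_v$ satisfies (\ref{xi}) with $c=\kappa$. It is the $\hat g$-gradient of
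\begin{equation}
f=\frac{k_1u^{2\kappa}+k_2v^{-2\kappa}}{2\kappa}\quad(\kappa\neq0),\qquad
f=k_1\ln u-k_2\ln v\quad(\kappa=0).
\end{equation}
The vector fields
\begin{equation}\label{gens}
D=\kappa\,x^\nu\partial_\nu+u\partial_u-v\partial_v,\qquad
S_\mu=x_\mu D-\left(\tfrac12\kappa\,x^\nu x_\nu+f\right)\partial_\mu
\end{equation}
solve (\ref{Ka})--(\ref{Kc}) with $\sigma=\kappa$ and $\sigma=\kappa x_\mu$ respectively. They preserve the dilaton, which depends only on $uv$. They also preserve the RR forms, which are constant multiples of the volume forms of the $\Sigma_i$.

For $\kappa=0$, put $x^2=f/\sqrt{k_1+k_2}$. The metric is that of \cite{IKS,LM,Hung},
\begin{equation}\label{five}
ds^2=e^\Phi\Big(dx_{1,2}^2+\frac{k_1k_2}{k_1+k_2}\,d\Phi^2+k_1d\Sigma_1^2+k_2d\Sigma_2^2\Big),\qquad
e^\Phi=\frac{uv}{\sqrt{k_1k_2}},
\end{equation}
and (\ref{gens}) are the three extra generators of $ISO(1,2)$. For $\kappa\ne0$ we use polar coordinates of the kind employed in \cite{CLPV,DLPPT},
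\begin{equation}
|\kappa|\rho\cos\theta=\sqrt{k_1}\,u^\kappa,\qquad |\kappa|\rho\sin\theta=\sqrt{k_2}\,v^{-\kappa}.
\end{equation}
The metric becomes
\begin{equation}\label{ads}
ds^2=\frac{\rho^2}{\sqrt{H_1H_2}}\Big(\frac{dx_{1,1}^2+d\rho^2}{\rho^2}+d\theta^2+\kappa^2\cos^2\theta\,d\Sigma_1^2+\kappa^2\sin^2\theta\,d\Sigma_2^2\Big).
\end{equation}
Here $\xi=\kappa\rho\partial_\rho$, so by (\ref{xi}) the prefactor depends only on $\theta$. The vectors (\ref{gens}) complete the isometries of the $AdS_3$ factor.

It remains to show that there is nothing more. By the uniqueness of $\xi$, any symmetry has $\partial_\mu K^I=t_\mu(x)\xi^I$ and $\partial_\mu\sigma=\kappa t_\mu$. Applying $\partial_I$ to (\ref{Ka}) and using (\ref{Kb}) gives
\begin{equation}\label{tconst}
(\partial_\nu t_\mu)\,\xi_I=\partial_\mu\partial_\nu K_I=-\eta_{\mu\nu}\partial_I\sigma .
\end{equation}
If $\kappa=0$, then $\sigma=-\frac12K(\Phi)=0$. If $\kappa\ne0$, we use the fact that (\ref{Ka}) in two dimensions implies $\partial^\mu\partial_\mu\sigma=0$. Then $\partial^\mu t_\mu=0$, and the trace of (\ref{tconst}) gives $\partial_I\sigma=0$. In both cases $t_\mu$ is constant, and $K-t^\mu S_\mu\in\mathfrak g_0$.

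Finally, suppose $ISO(1,1)$ extends to $ISO(1,2)$, and let $K$ be one of the new Lorentz generators. It does not normalise the $\partial_\mu$, so $K\notin\mathfrak g_0$. It obeys $[\partial_\mu,[\partial_\nu,K]]=0$, so (\ref{Ka}) gives $\partial_\mu\sigma=0$. Poincar\'e enhancement therefore requires a non-zero $\xi$ with $c=0$. By (\ref{weights}) this happens only for $\kappa=0$.

\subsection{Killing spinors}
Now let $Y$ and $Z$ be domains in flat space, with coordinates $y^a$ and $z^j$, and let both $H_i$ be harmonic and non-constant. We show that \emph{there are exactly sixteen Killing spinors if the background is a throat, and exactly eight otherwise.}

Put $w_i=d\ln H_i$. Let $\mathrm{vol}_i$ be the unit volume form of the space transverse to stack $i$, and let $R_i$ be $+1$ on that space and $-1$ along the stack. From (\ref{ansatz}), stack $i$ contributes $\pm\iota_{w_i}\mathrm{vol}_i$ to $e^\Phi F$. Its terms in (\ref{grav}) and (\ref{dil}) are therefore
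\begin{equation}
\tfrac18\Gamma(w_i)\Gamma(R_iX)\Pi_i,\qquad \tfrac14(5-q)\Gamma(w_i)\Pi_i,
\end{equation}
where $\Pi_i=\pm(-1)^q\Gamma(\mathrm{vol}_i)\mathcal P_q$, with $q=n-1$ or $m-1$. The $\Pi_i$ commute, square to one, and satisfy
\begin{equation}\label{flip}
\Pi_i\,\Gamma(X)\Gamma(X')\,\Pi_i=\Gamma(R_iX)\Gamma(R_iX').
\end{equation}
Their four joint eigenspaces $E_{\pm\pm}$ are permuted by $\Gamma_a\Gamma_\mu$ and $\Gamma_j\Gamma_\mu$, so each has dimension eight.

Write $\epsilon=(H_1H_2)^{-1/8}\chi$. For $X$ along a flat factor with metric coefficient $e^{2\omega}$, the spin connection is $\frac14[\Gamma(X),\Gamma(d\omega)]$. Together with the rescaling of $\epsilon$ it contributes $-\frac18\sum_i\Gamma(w_i)\Gamma(R_iX)$. With $P_i=\frac12(1-\Pi_i)$, (\ref{grav}) becomes
\begin{equation}
\partial_X\chi=\tfrac14\sum_i\Gamma(w_i)\Gamma(R_iX)P_i\chi .
\end{equation}
Define $W_1=H_1^{-1/2}\Gamma^a\partial_a\ln H_1$, $W_2=H_2^{-1/2}\Gamma^j\partial_j\ln H_2$ and $\psi_i=W_iP_i\chi$. The full set of conditions is
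\begin{align}
\partial_\mu\chi&=\tfrac14\Gamma_\mu(\psi_1+\psi_2),\label{Sx}\\
\partial_a\chi&=\tfrac12(\partial_a\ln H_1)P_1\chi+\tfrac14H_1^{1/2}\Gamma_a(\psi_2-\psi_1),\label{Sy}\\
\partial_j\chi&=\tfrac12(\partial_j\ln H_2)P_2\chi+\tfrac14H_2^{1/2}\Gamma_j(\psi_1-\psi_2),\label{Sz}\\
0&=(2-m)\psi_1+(2-n)\psi_2.\label{Sd}
\end{align}

Multiply (\ref{Sd}) by $W_2$ and project on $E_{--}$. Since $W_2W_1$ reverses both eigenvalues, the result is $(2-n)W_2^2\chi_{--}=0$. The gradient of a non-constant harmonic function is non-zero on a dense set, so $\chi_{--}=0$. By (\ref{flip}), the right sides of (\ref{Sx}), (\ref{Sy}) and (\ref{Sz}) now lie in $E_{++}$, $E_{-+}$ and $E_{+-}$ respectively. Hence $\chi_{++}$ depends only on $x$, $\chi_{-+}$ only on $y$ and $\chi_{+-}$ only on $z$.

Separating variables in (\ref{Sx}), we see that $\psi_1$ and $\psi_2$ are constant. By (\ref{Sd}), $\psi_1=(2-n)\zeta$ and $\psi_2=(m-2)\zeta$ for a constant $\zeta\in\Gamma_0E_{++}$. Then $\psi_2-\psi_1=4\zeta$ and $\psi_1+\psi_2=4\kappa\zeta$, and the three differential equations integrate to
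\begin{equation}\label{spinor}
\chi=\chi_0+\kappa\,\slashed x\,\zeta+H_1^{1/2}(\slashed y\,\zeta+\eta_1)-H_2^{1/2}(\slashed z\,\zeta+\eta_2).
\end{equation}
Here $\slashed y=y^a\Gamma_a$ and so on, and $\chi_0\in E_{++}$, $\eta_1\in E_{-+}$, $\eta_2\in E_{+-}$ are constant. The only conditions left are the definitions of the $\psi_i$,
\begin{equation}\label{left}
(\Gamma^a\partial_a\ln H_1)(\slashed y\,\zeta+\eta_1)=(2-n)\zeta,\qquad
(\Gamma^j\partial_j\ln H_2)(\slashed z\,\zeta+\eta_2)=(2-m)\zeta .
\end{equation}

If $\zeta=0$ they force $\eta_i=0$, leaving the eight spinors $\chi_0$. Suppose $\zeta\neq0$, and let $w$ be the Euclidean gradient of $\ln H_1$. Wherever $w\ne0$, the first condition says that the vector $y+(n-2)w/|w|^2$ maps $\zeta$ to $-\eta_1$. A Euclidean vector is determined by its action on one non-zero spinor, so this vector is a constant $y_0$. Thus $w=(2-n)(y-y_0)/|y-y_0|^2$, and $H_1=k_1|y-y_0|^{2-n}$. Likewise $H_2=k_2|z-z_0|^{2-m}$ for $m\neq 2$. For $m=2$ the argument would make $z$ constant, so $\zeta=0$; a non-constant $H_2$ is indeed never a throat in that case.

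Conversely, for a throat (\ref{left}) holds for every $\zeta$, with $\eta_1=-\slashed y_0\zeta$ and $\eta_2=-\slashed z_0\zeta$. So the supersymmetry doubles precisely when the bosonic symmetry is enhanced.

\section{Backgrounds with $ISO(1,2)$ symmetry}\label{general}
We now abandon (\ref{ansatz}). Coincident stacks in flat space preserve $SO(n)\times SO(m)$. If the intersection grows a flat dimension and keeps these rotations, with orbits $\mathbb R^{1,2}\times S^{n-1}\times S^{m-1}$, the metric has the form
\begin{equation}\label{mink}
ds^2=e^{2A(r)}dx_{1,2}^2+dr^2+e^{2B(r)}d\Omega_{n-1}^2+e^{2C(r)}d\Omega_{m-1}^2 .
\end{equation}
We allow any dilaton $\Phi(r)$ and any invariant field strengths obeying the Bianchi identities, including a Romans mass. The two charges are present if the RR flux through each sphere is non-zero. For $m=1$ the second sphere is absent and the condition is $F_0\neq0$. For $n=4$ we take the charges to be purely D5, so that $\mathcal H$ has no flux through the three-spheres.

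We show that \emph{such a background can be supersymmetric only if $n=4$, and that it is then locally the throat (\ref{five}).} No assumption is made on the number of Killing spinors or on their norms. The case $n=4$ overlaps with \cite{MMP}.

\subsection{Reduction to algebraic conditions}
Pull back the Bianchi identity $dF_{m+1}=\mathcal H\wedge F_{m-1}$ to $\mathbb R^{1,2}\times S^{m-1}$. All invariant forms on this space are closed, and $F_{m-1}\ne0$ there. Hence $\mathcal H$ has no component along $\mathbb R^{1,2}$. The only invariant component left is $dr\wedge\mathrm{vol}(S^2)$, for $m=3$.

The Killing spinors form a finite-dimensional representation of the symmetry algebra. A null translation is rescaled by a boost, so it acts nilpotently. The null translations commute and span all translations. There is therefore a non-zero Killing spinor $\epsilon$ independent of $x^0,x^1,x^2$. Define
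\begin{equation}
U_q=\tfrac14(-1)^qe^\Phi\,\Gamma_r\Gamma(F_q)\mathcal P_q,\qquad U=\sum_qU_q,\qquad \tilde U=\sum_q(5-q)U_q .
\end{equation}
Equation (\ref{grav}) along $\mathbb R^{1,2}$ and equation (\ref{dil}) become
\begin{equation}\label{alg}
(A'+U)\epsilon=0,\qquad \big(\Phi'+\tfrac12\Gamma_r\Gamma(\mathcal H)\mathcal P+\tilde U\big)\epsilon=0 .
\end{equation}
Using the first of these, (\ref{grav}) along $S^{n-1}$ becomes
\begin{equation}\label{sphere}
\nabla^S_a\epsilon+\tfrac12\Gamma_a\Gamma_r\,(B'-A'-2U^S)\,\epsilon=0 .
\end{equation}
Here $\nabla^S$ is the intrinsic connection of the sphere, and $U^S$ collects the terms of $U$ whose flux has legs on it.

Let $\Gamma_{(1)}$ and $\Gamma_{(2)}$ be the products of the gamma matrices along the two spheres. The two charges contribute $a_1\Lambda_1+a_2\Lambda_2$ to $U$, where $a_1$ and $a_2$ are real and non-zero, and
\begin{equation}
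\Lambda_1=\Gamma_r\Gamma_{(1)}\mathcal P_{n-1},\qquad \Lambda_2=\Gamma_r\Gamma_{(2)}\mathcal P_{m-1}.
\end{equation}
In all four cases
\begin{equation}
\Lambda_1^2=\Lambda_2^2=1,\qquad \Lambda_1\Lambda_2=-\Lambda_2\Lambda_1 .
\end{equation}
These operators anticommute, unlike the $\Pi_i$, because in (\ref{mink}) the stacks have only six relatively transverse directions. They have no common eigenvector. By (\ref{alg}), if $U=a_1\Lambda_1+a_2\Lambda_2$ then $\epsilon$ cannot be an eigenvector of either one.

\subsection{Type IIA}
For $n=7$ the only invariant fluxes are $F_6$ and $F_0$. Thus $U=a_1\Lambda_1+a_2\Lambda_2$ and $\tilde U=-a_1\Lambda_1+5a_2\Lambda_2$. Adding the two equations (\ref{alg}) makes $\epsilon$ an eigenvector of $\Lambda_2$, which is impossible.

For $n=5$ we must also allow $F_0$, $F_6$ and $\mathcal H$. The chirality $\Gamma_{(1)}$ of $S^4$ commutes with the operators in (\ref{alg}). On its eigenspace with eigenvalue $s=\pm1$, those equations read
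\begin{equation}
(A'+\alpha_1\Lambda_1+\alpha_2\Lambda_2)\epsilon_s=0,\qquad
(\Phi'+sh\Lambda_1\Lambda_2+\beta_1\Lambda_1+\beta_2\Lambda_2)\epsilon_s=0,
\end{equation}
where
\begin{equation}
\alpha_1=a_1+sb_1,\quad \alpha_2=a_2+sb_2,\quad \beta_1=a_1+5sb_1,\quad \beta_2=3a_2-sb_2 .
\end{equation}
The real functions $b_1(r)$, $b_2(r)$ and $h(r)$ measure $F_0$, $F_6$ and $\mathcal H$.

Both values of $s$ must occur on every $S^4$. Otherwise the two terms of (\ref{sphere}) would have opposite chirality, and $\epsilon$ would be a parallel spinor on a round four-sphere. Now evaluate $U^2\epsilon_s$ and $\tilde UU\epsilon_s$. Since $(\Lambda_1\Lambda_2)^2=-1$, the real coefficients of $1$ and of $\Lambda_1\Lambda_2$ can be compared separately. For both signs of $s$ we obtain
\begin{equation}
\alpha_1^2+\alpha_2^2=A'^2,\qquad \alpha_1\beta_1+\alpha_2\beta_2=A'\Phi',\qquad \beta_1\alpha_2-\beta_2\alpha_1=shA' .
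\end{equation}
The parts odd in $s$ of the first two equations, and the even part of the third, give
\begin{equation}
a_1b_1+a_2b_2=0,\qquad 3a_1b_1+a_2b_2=0,\qquad a_1a_2=3b_1b_2 .
\end{equation}
The first two imply $b_1=b_2=0$, and the third then contradicts $a_1a_2\ne0$. So $ISO(1,2)$ is excluded for the D6-D4 system even with D2 charge, a $B$-field or a Romans mass.

\subsection{Type IIB}
For $n=4$ and $n=6$ we have $\mathcal H=0$. The additional invariant fluxes are $F_1\propto dr$ and an $F_7$ along all internal directions. Therefore
\begin{align}
U&=a_1\Lambda_1+a_2\Lambda_2+b_1J_1+b_2J_2,\nonumber\\
\tilde U&=(6-n)a_1\Lambda_1+(6-m)a_2\Lambda_2+4b_1J_1-2b_2J_2,
\end{align}
with $J_1=i\sigma_2$ and $J_2=\Gamma_{(1)}\Gamma_{(2)}\sigma_1$. The $J_i$ anticommute and square to $-1$. A real combination of them has a real eigenvalue only if it vanishes.

For $n=6$, $\Lambda_1$ drops out of $\tilde U$, and $\Lambda_2$ commutes with both $J_i$. A non-zero component of $\epsilon$ with $\Lambda_2=\pm1$ then requires $b_1=b_2=0$ and $\Phi'\pm4a_2=0$. Only one sign is possible, so $\epsilon$ is an eigenvector of $\Lambda_2$. This is again a contradiction.

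For $n=4$, the equations (\ref{alg}) give $(\Phi'-2A'+2b_1J_1-4b_2J_2)\epsilon=0$. Hence $b_1=b_2=0$ and $\Phi'=2A'$. In (\ref{sphere}), $U^S=a_1\Lambda_1$ commutes with $\Gamma_a\Gamma_r$. Using $[\nabla^S_a,\nabla^S_b]=\frac12e^{-2B}\Gamma_{ab}$, the integrability condition is
\begin{equation}
(B'-A'-2a_1\Lambda_1)^2\epsilon=e^{-2B}\epsilon .
\end{equation}
Since $\epsilon$ is not an eigenvector of $\Lambda_1$, we need $B'=A'$ and $4a_1^2=e^{-2B}$. The other sphere gives $C'=A'$ and $4a_2^2=e^{-2C}$. After rescaling $x$ we have $e^{2A}=e^\Phi$, $e^{2B}=k_1e^\Phi$ and $e^{2C}=k_2e^\Phi$ with constant $k_i$. The fluxes are $\pm2k_i$ times the volume forms of the unit spheres. Finally, $U^2\epsilon=A'^2\epsilon$ gives
\begin{equation}
\Phi'^2=4(a_1^2+a_2^2)=e^{-\Phi}\Big(\frac1{k_1}+\frac1{k_2}\Big).
\end{equation}
With $\Phi$ as the radial coordinate this is (\ref{five}), which completes the proof.

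\section{The D6-D4 system}
We return to the example studied in \cite{Hung}, for which $n=5$, $m=3$ and $\kappa=-\frac12$.

\subsection{Supergravity solution}
For flat $Y$ and $Z$, the throat (\ref{ads}) is
\begin{align}
ds^2&=\frac{4k_1}{k_2}\frac{\sin\theta}{\cos^3\theta}\Big(ds^2_{AdS_3}+d\theta^2+\tfrac14\cos^2\theta\,d\Omega_4^2+\tfrac14\sin^2\theta\,d\Omega_2^2\Big),\nonumber\\
e^\Phi&=k_1^{1/2}k_2^{-3/2}\tan^{3/2}\theta .
\end{align}
The factors $\frac14$ are the angle deficits of \cite{Hung}. They equal $\kappa^2$, and they accompany an enhancement to $SO(2,2)$. The lift to eleven dimensions is $AdS_7/\mathbb Z_{N_6}\times S^4$, with $N_6$ the number of D6-branes. This identifies the throat with the $\mathfrak{osp}(4^*|4)$ solution of \cite{LLM}.

\subsection{M-theory analysis}
Symmetries in eleven dimensions need not commute with the M-theory circle, so they require a separate argument. Take $Z\subset\mathbb R^3$ and both $H_i$ harmonic and non-constant. The lift of (\ref{ansatz}) is
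\begin{equation}
ds_{11}^2=H_1^{-\frac13}\left(dx_{1,1}^2+H_1g_1+g_M\right),\qquad
g_M=H_2\,dz^2+H_2^{-1}(d\tau+C_1)^2,
\end{equation}
with $dC_1=*_2dH_2$. The four-manifold $M$ is a Gibbons-Hawking space.

The first steps of section \ref{KV} apply with $\sigma=\frac16K(\ln H_1)$. An enhancement gives a non-zero gradient field $\xi_1+\xi_M$ with $\nabla\xi_M=c\,\mathrm{id}$ and $\xi_1(\ln H_1)=6c$. Thus $\xi_1$ satisfies (\ref{weights}) and (\ref{homothety}) with $t=-2c$, and (\ref{key}) applies. If $c=0$ then $\xi_1=0$. If $c\neq0$ then $Y$ is a cone and $H_1=k_1/u^3$.

In either case $\xi_M$ is non-zero on a dense set and is annihilated by the curvature of $M$. The curvature then lives on a three-dimensional subspace, where it is determined by the Ricci tensor. So $M$ is flat. On flat space the tri-holomorphic Killing vector $\partial_\tau$ has a constant derivative of definite duality. It is therefore either a translation, which would make $H_2$ constant, or a rotation with an isolated fixed point, which gives $H_2=k_2/|z-z_0|$.

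Enhancement thus occurs only for the throat, where $M\subset\mathbb C^2/\mathbb Z_{N_6}$. For $N_6\ge2$ this space has no parallel vector field, so $c\ne0$. By the last paragraph of section \ref{throats}, there is no $ISO(1,2)$. For $N_6=1$ the monopole disappears in the throat and only flat M5-branes remain.

There is also a statement independent of any harmonic ansatz. Consider the general $ISO(1,2)\times SO(5)$ invariant fields on $\mathbb R^{1,2}\times S^4\times M$,
\begin{align}
ds^2_{11}&=e^{2A}dx_{1,2}^2+e^{2B}d\Omega_4^2+g_M,\nonumber\\
G&=b\,\mathrm{vol}_{S^4}+\tilde b\,\mathrm{vol}_M+\mathrm{vol}_{1,2}\wedge G_1 .
\end{align}
Now $M$ is any four-dimensional manifold or orbifold, carrying the functions $A,B,b,\tilde b$ and the one-form $G_1$. The volume forms have unit norm. The M5 charge is proportional to the constant $be^{4B}$.

A stack of D6-branes is a monopole core. By this we mean a point $o\in M$ at which the fields are smooth, on the local cover if $o$ is an orbifold point, and which is fixed by a group of symmetries leaving no non-zero tangent vector of $M$ invariant. The group may be the M-theory circle or the orbifold group. We show that \emph{a background with M5 charge and a monopole core has no Killing spinor.}

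The Killing spinor equation is
\begin{equation}
\nabla_X\epsilon+\tfrac1{24}\big(3\Gamma(G)\Gamma(X)-\Gamma(X)\Gamma(G)\big)\epsilon=0 .
\end{equation}
As in section \ref{general}, if there is a non-zero solution there is one independent of $x$. At $o$ the invariant one-forms $dA$, $dB$ and $G_1$ vanish. Let $\Gamma_{(1)}$ and $\Gamma_{(M)}$ be the chiralities of $S^4$ and $M$. On the four-sphere over $o$, the equations along $\mathbb R^{1,2}$ and along $S^4$ reduce to
\begin{equation}
\big(b\,\Gamma_{(1)}+\tilde b\,\Gamma_{(M)}\big)\epsilon=0,\qquad
\nabla^S_a\epsilon=\tfrac14\,b\,\Gamma_a\Gamma_{(1)}\epsilon,
\end{equation}
where the first has been used in the second. By the first, $\epsilon$ is an eigenvector of $\Gamma_{(1)}\Gamma_{(M)}$ with the same eigenvalue $-\tilde b/b$ all over this sphere. The two sides of the second then have opposite eigenvalues, so both vanish. Since $b\ne0$, this gives $\epsilon=0$. The argument uses a single core, so it holds whatever the positions of the other D6-branes.

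\subsection{Gauge field theory analysis}
The parameter $\kappa$ can also be seen on the branes. Treat the second stack as a probe in the near-horizon field of the first, so that $H_1=k_1u^{2-n}$ and $H_2=1$. The induced metric is $H_1^{1/2}u^2\tilde g$, where
\begin{equation}
\tilde g=\frac{dx_{1,1}^2}{k_1u^{2\kappa}}+\frac{du^2}{u^2}+d\Omega_{n-1}^2 .
\end{equation}
When the Yang-Mills term is written with $\tilde g$, its coefficient is
\begin{equation}
e^{-\Phi}\big(H_1^{1/2}u^2\big)^{\frac{n-2}{2}}=H_1u^{n-2}=k_1 .
\end{equation}
The coupling responsible for anomaly inflow is the Chern-Simons three-form multiplied by a constant flux through the sphere. Both terms are thus invariant under all isometries of the three-dimensional factor of $\tilde g$, which has curvature $-\kappa^2$. No restriction to S-waves is needed. The cases $n=4$ and $n=6$ appear in \cite{LM} and \cite{HR}.

Exchanging the stacks reverses the sign of $\kappa$. The D6 and D4 gauge fields therefore both see an $AdS_3$ of twice the radius of their sphere, although their radial profiles in flat space are different \cite{Hung}.

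\section{Conclusions}
Among the localised I1-brane backgrounds, symmetry enhancement occurs exactly at the conical throats. In every case it comes from the vector field $u\partial_u-v\partial_v$, and the single number $\kappa$ decides whether the resulting three-dimensional space is flat or anti-de Sitter. The flat case belongs to five-branes alone. This remains true for all supersymmetric backgrounds with the rotational symmetry and charges of the intersection.

The effect of compactification follows from section 3. A symmetry of the compactified background lifts to the covering space, where one of the $H_i$ is periodic and non-constant. Such a function is not of the form (\ref{throat}). So at any finite radius, smeared or not, there is no enhancement and there are exactly eight Killing spinors. For five-branes on a circle of radius $R$ in the direction of a unit vector $e$,
\begin{equation}
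\sum_{l\in\mathbb Z}\frac{k_2}{|z-2\pi Rl\,e|^2}=\frac{k_2}{v^2}+\frac{k_2}{12R^2}+O(v^2).
\end{equation}
Near the branes the images act like a constant in $H_2$, and the symmetry returns in the limit $v/R\to0$. Separating the branes of either stack, or retaining an asymptotic constant, removes the enhancement for the same reason.

These results are statements about two-derivative supergravity. Section 3 concerns orthogonal intersections, and the no-go results assume the rotational symmetries stated. We have not treated branes at angles or string corrections.

\end{document}
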